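\documentclass[a4paper,reqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{define}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
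\newcommand{\ft}{\mathfrak{t}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\veps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\tu}{\tilde{u}}
\newcommand{\tv}{\tilde{v}}
\newcommand{\cox}{\mathsf{c}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Polynomial Gardner deformations of the Drinfeld--Sokolov hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Polynomial Gardner deformations are constructed and classified for the
Drinfeld--Sokolov hierarchy of every simple Lie algebra. Up to
substitutions with invertible linearization they are finite in number,
and each nontrivial one generates all the Hamiltonians. This proves, in
the polynomial class, Kiselev's conjecture that these hierarchies have
finitely many recurrence relations. All nondegenerate polynomial Miura
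substitutions into the hierarchies are also found.
\end{abstract}

\textbf{Keywords:} Gardner's deformations, Drinfeld--Sokolov hierarchies,
Miura substitutions, parabolic subalgebras, recurrence relations.

\subsection*{Introduction}
A Gardner deformation of an integrable system is a family of systems in
divergence form, together with substitutions $u=\tu+O(\veps)$ that map
them to the given system. Inversion of the substitution produces
conserved densities recursively~\cite{MGK}. Kupershmidt~\cite{Kup} and
Fordy~\cite{Fordy} carried this idea from KdV to other Lax equations.
Two deformations of the Boussinesq equation, each of which yields both
sequences of its Hamiltonians, were found in~\cite{KaKi,Kis}. Later
papers treat further individual systems~\cite{HKKW,KiKr}.
In~\cite[\S2]{Kis} Kiselev conjectured that the KdV-type systems attached
to Lie algebras in~\cite{DS} have finite-dimensional Gardner cohomology,
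which he explained as the finiteness of the number of recurrence
relations between their Hamiltonians. To our knowledge, no complete list
of deformations has been obtained for any of these systems of rank
greater than one.

We solve the existence and classification problems for polynomial
deformations of the hierarchy of an arbitrary simple Lie algebra.
Theorem~\ref{ThExist} assigns a deformation to each member of an explicit
finite set of parabolic subalgebras. Theorem~\ref{ThSubst} describes all
nondegenerate polynomial substitutions into a single equation of the
hierarchy, with no bound on their order or degree.
Theorem~\ref{ThList} shows that there are no other deformations and
counts them. Thus KdV has one nontrivial deformation, the Boussinesq
equation has four, and the $\mathfrak{sl}_4$ hierarchy has seventeen.

The parabolic Miura maps from which we start are known~\cite{FF}; compare
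the partially modified hierarchies of~\cite{BGHM}. Their combination with
a Galilean shift imitates the classical case of KdV. The closest
classification results concern scalar equations, for which Miura
substitutions were related to homogeneous spaces by Drinfeld and
Sokolov~\cite{DS2} and by Igonin~\cite{Igonin}. For systems,
\cite{Igonin} gives a sufficient condition only. Our proof borrows
Marvan's characteristic element~\cite{Marvan}, a trace argument modelled
on Gabber's~\cite{Gabber}, the symbolic calculus of Gelfand and
Dickey~\cite{GD}, and the phase form of Givental and Milanov~\cite{GM}.

\section{The deformation problem for the Drinfeld--Sokolov hierarchies}
All systems and substitutions are given by differential polynomials
over~$\C$ that do not depend explicitly on $x$ and~$t$. We write $\C\{y\}$
for the algebra of differential polynomials in $y=(y_1,\dots,y_r)$,
$\ell_\phi$ for the linearization of a map~$\phi[y]$, and $\ell_\phi^*$ for
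its adjoint. At a constant~$y$, the operator $\ell_\phi$ has a polynomial
symbol $\ell_\phi(y,\xi)$. A map $\sigma$ is \emph{\'etale} if $\ell_\sigma$
is invertible among matrix differential operators with polynomial
coefficients. Invertible polynomial changes of variables are \'etale. An
\'etale map introduces no nonlocal variables, because $y$ is then an
algebraic function of the jet of~$\sigma[y]$.

Let $\fg=\fn_-\oplus\fh\oplus\fn$ be a simple Lie algebra of rank~$r$ with
adjoint group~$G$, Weyl group~$W$, set of simple roots~$I$, and highest
root~$\theta$. Put $\fb=\fh\oplus\fn$ and $N=\exp\fn$. Denote the exponents
by $1=m_1\le\dots\le m_r=h-1$ and put $d_i=m_i+1$. Take a principal triple
$(e,2\rho,f)$ with $e\in\fn$, $\rho\in\fh$. The centralizer $V$ of~$e$ has a
basis $e_1=e,\dots,e_r=e_\theta$ such that $[\rho,e_i]=m_ie_i$. Set
\[
\Lambda(\la)=f+\la e_\theta,\qquad L(\la)=\Lambda(\la)+q,\qquad
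q=\textstyle\sum_iq_ie_i,\qquad \cA=\C\{q\}.
\]
The \emph{weight} of $D_x^nq_i$ is $d_i+n$. The loop algebra
$\fg[\la^{\pm1}]$ is graded by $\deg\la=h$ and
$\deg\fg_\alpha=-\alpha(\rho)$. We use the following standard facts
\cite{Kostant,DS,DLZ}.
\begin{itemize}
\item[(A)] All elements of $f+\fb$ are regular, and $f+V\simeq\fh/W$. The
centralizer $\ft$ of $\Lambda(1)$ is a Cartan subalgebra, on which
$\cox=\exp(2\pi i\rho/h)$ acts as a Coxeter element; all orbits of $\cox$ on
the roots have length~$h$. The loop algebra is the direct sum of the kernel
and the image of $\ad\Lambda$. Each homogeneous component of the image has
dimension~$r$. The kernel has a basis of elements $\Lambda_k$ of degrees
$k\in m_i+h\mathbb{Z}$, counted with multiplicity.
\item[(B)] Over any differential algebra, an operator $D_x+f+b$ with
$\fb$-valued~$b$ is made $V$-valued in place of $b$ by a unique gauge
transformation from~$N$.
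\item[(C)] There is a series $U=\exp\sum_{n>0}T_n$, where $T_n$ has degree
$-n$ and coefficients of weight~$n$ in~$\cA$, such that
\[
U^{-1}(D_x+L)U=D_x+\Lambda+\textstyle\sum_{k>0}H_k\Lambda_{-k}.
\]
The $H_k$ have weight $k+1$ and are the densities of the Hamiltonians. The
densities $u_i=H_{m_i}$ are related to $q$ by an invertible homogeneous
change of variables, so that $\cA=\C\{u\}$.
\item[(D)] The hierarchy consists of the homogeneous flows $q_{t_k}=K_k[q]$,
$k>0$, defined by $[D_x+L,D_{t_k}+M_k]=0$. Here $M_k\in\fg[\la]\otimes\cA$
equals $\Lambda_k$ plus terms of lower degree. Every flow conserves all
the densities in~(C).
\end{itemize}

\begin{define}[cf.\ \cite{MGK,Kis}]
A (polynomial) \emph{Gardner deformation} of the hierarchy is a family
\begin{equation}\label{Contr}
\gm_\veps=\Bigl\{u_i=\tu_i+\sum_{n\ge1}\veps^nF_{i,n}[\tu]\Bigr\},
\end{equation}
with finitely many nonzero $F_{i,n}$ of weights $d_i+n$, such that each flow
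is the image under $\gm_\veps$ of a polynomial system
$\tu_{t_k}=D_x\bigl(g_k([\tu],\veps)\bigr)$. \emph{Equivalence} of
deformations is generated by rescalings of~$\veps$ and by the relation
$\gm_\veps\sim\gm_\veps\circ\sigma_\veps$, where $\sigma_\veps$ has the
form~\eqref{Contr} and $\sigma_1$ is \'etale. A deformation is
\emph{trivial} if it is equivalent to the identity.
\end{define}

Some equivalence of this kind is unavoidable, since one can always add
$\veps^nD_x(F[\tu_1])$ to~$\tu_2$. By homogeneity, a deformation is determined
by $\gm=\gm_1$. Conversely, let a polynomial map of the form
$u=\tu+(\text{higher weight})$ admit polynomial lifts of all flows in
divergence form. These lifts differ from the original flows by terms of
higher weight, so restoring $\veps$ gives a Gardner deformation. The densities
generated by the recurrence are the homogeneous components of the inverse
series~$\tu[u]$.

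\begin{example}[\cite{MGK}]\label{ExKdV}
For KdV, put $w=(2\veps)^{-1}+\veps\tu$ in the shifted Miura map
$u=w_x+w^2-(2\veps)^{-2}$. The result is $u=\tu+\veps\tu_x+\veps^2\tu^2$.
\end{example}

In higher rank the same recipe creates negative powers of~$\veps$. They must
be removed without destroying the divergence form.

\section{Construction of deformations through parabolic subalgebras}
For $J\subset I$, let $\fl_J$ be the standard Levi subalgebra and $W_J$ its
Weyl group. Put $\fp_J=\fl_J+\fn_-$. The flag variety $G/P_J$ consists of the
parabolic subalgebras \emph{of type}~$J$, and $C_J=N\cdot\fp_J$ is its big
cell. Let $V_J\subset\fb\cap\fl_J$ be the analogue of $V$ for the reductive
algebra~$\fl_J$, and put $\cB_J=\C\{w\}$, where $w$ takes values in~$V_J$. By~(B),
the operator $D_x+f+w$ is gauge equivalent to $D_x+L(\la)$ for a unique~$q$.
For each $\la\in\C$ this defines the shifted parabolic Miura map
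\[
q=\mu_{J,\la}[w]=\mu_{J,0}[w]-\la e_\theta .
\]
The map $\mu_{J,0}$ is homogeneous. On constants it is the projection
$\fh/W_J\to\fh/W$.

A family of subspaces of $\fg$ is \emph{horizontal} if it is preserved by
$D_x+\ad L(\la)$. The next lemma is essentially known~\cite{Frenkel,FF}.

\begin{lemma}\label{LemMiura}
Let $\cA\to\cR$ be a homomorphism of differential algebras.
\begin{enumerate}
\item[\textup{(i)}] Its factorizations through $\mu_{J,\la}^*\colon\cA\to\cB_J$
correspond bijectively to the horizontal $\cR$-points of~$C_J$.
\item[\textup{(ii)}] We have $\cB_J=\cA\otimes\C[C_J]$, all flows lift to
$\cB_J$, and $\beta(w)$ is a conserved density for every character $\beta$
of~$\fp_J$.
\item[\textup{(iii)}] If $\cR$ is a field, every horizontal $\cR$-point of
$G/P_J$ lies in~$C_J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $n\in N(\cR)$, the point $n\cdot\fp_J$ is horizontal exactly when
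$n^{-1}(D_x+L)n=D_x+f+b$ with $b\in\fb\cap\fl_J$. The point determines $n$ up to
a right factor from $\exp(\fn\cap\fl_J)$. This group fixes the components of
$f$ outside~$\fl_J$. By (B) for~$\fl_J$, exactly one choice of the factor
gives $b\in V_J$.

(ii) Let $D_x$ act on $\C[C_J]$ through the vector field defined by $L(\la)$.
By~(i), the algebras $\cA\otimes\C[C_J]$ and $\cB_J$ represent the same functor.
The vector fields defined by $M_k(\la)$ lift the flows. In the gauge
$D_x+f+w$ both Lax matrices lie in~$\fp_J$, and $\beta$ turns the
zero-curvature equation into a conservation law.

(iii) By the Bruhat decomposition, a gauge transformation from $N(\cR)$ makes
the point a constant subalgebra that contains~$\fh$. It also contains an
element of $f+\fb$, and hence contains~$\fn_-$. So it equals~$\fp_J$.
\end{proof}

Call $J$ \emph{admissible} if $\C[\fh]^{W_J}$ is generated by $\C[\fh]^W$ and
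the linear $W_J$-invariants. Equivalently, every $W_J$-invariant on the span
of the coroots of $J$ is the restriction of a $W$-invariant. The admissible
sets are:
\begin{itemize}
\item $J=I$ and all $J$ with $|J|\le1$;
\item all connected $J$ in type~$A$;
\item all connected $J$ that contain the double bond in types $B$ and~$C$.
\end{itemize}
Indeed, the quadratic form and the power sums show that these sets are
admissible. Conversely, a nonempty admissible set is connected, because $W$
has only one quadratic invariant. Each degree of its root system must be a
degree of~$W$. The degree~$3$ excludes $A_k$, $k\ge2$, outside type~$A$. The
degree~$4$ excludes $B_k,C_k\subset F_4$ and $D_k\subset E_n$. The degrees $5$
and~$6$ exclude proper subdiagrams $E_6$ and~$E_7$. Finally, the Pfaffian of
$D_k\subsetneq D_n$ is not a restriction.

\begin{theorem}\label{ThExist}
Let $\fp\supset\ft$ be a parabolic subalgebra of admissible type~$J\ne I$. There
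are free generators $\tu$ of $\cB_J$, vanishing at the point $(q=0,\fp)$, in
which $\mu_{J,1}$ is a Gardner deformation~$\gm^\fp$. Modulo total derivatives,
the densities generated by $\gm^\fp$ span all the~$H_k$.
\end{theorem}

\begin{proof}
Let $\hat\cA$ be the completion of $\cA$ by weight. At $\la=1$ the series $U$
converges in $G(\hat\cA)$, and by (C) the point $U\cdot\fp$ is horizontal. Its
constant term $\fp$ lies in $C_J$ by Lemma~\ref{LemMiura}(iii) with $\cR=\C$. So
we obtain a homomorphism $\cB_J\to\hat\cA$ over~$\cA$. The gauges $D_x+f+w$ and
(C) differ by a constant conjugation and an element of $P_J(\hat\cA)$. Logarithmic
derivatives of units of $\hat\cA$ are total derivatives. Identifying the
characters of $\fp_J$ and~$\fp$, we get
\begin{equation}\label{Char}
\beta(w)\equiv\beta(\Lambda(1))+\sum_{k>0}\beta(\Lambda_{-k}(1))\,H_k
\pmod{D_x\hat\cA}.
\end{equation}

Since $J$ is admissible, we can choose $z_1,\dots,z_r$ among the $\beta(w)$ and
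the $u_i$ so that their restrictions to constants freely generate
$\C[\fh]^{W_J}$. They are homogeneous in~$w$ up to additive constants. Hence
$w\mapsto z$ is triangular, and $\cB_J=\C\{z\}$. Subtract from $z_i$ its constant
term in~$\hat\cA$. The matrix of the linear undifferentiated terms of the series
$z_i[u]$ is invertible, because $u$ is a differential polynomial in~$z$. A linear
change makes it the identity. Now the generators have three properties: they
are conserved; modulo $D_x\hat\cA$ they are series in the $H_k$ with constant
coefficients; and $z_i-u_i$ has no constant or linear undifferentiated terms.

Keeping these properties, we arrange by induction on $n$ that
\begin{equation}\label{Ind}
z_i-u_i\ \text{ has no terms of weight }\le\min(n,d_i),\qquad i=1,\dots,r.
\end{equation}
This holds for $n=1$. Assume it for $n-1$, and let $d_i\ge n$. Modulo total
derivatives, the weight~$n$ component of $z_i-u_i$ is a combination of the $u_l$
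with $d_l=n$. By the third property this combination is zero. So the component
is $D_xF_i[u]$ with $F_i$ of weight $n-1$. Only those $u_l$ with $d_l<n$ occur
in~$F_i$, and for them $z_l=u_l+(\text{higher weight})$. The triangular change
$z_i\mapsto z_i-D_xF_i[z]$ retains the three properties and gives~\eqref{Ind}. At
$n=h$ we put $\tu=z$. Then $u=\tu+(\text{higher weight})$, and we have a Gardner
deformation.

The elements $\Lambda_{-k}(1)$ of a given degree span an eigenspace of~$\cox$. In
view of~\eqref{Char}, the last assertion follows from this fact:
\begin{equation}\label{NoEig}
\ft\cap[\fp,\fp]\ \text{ contains no eigenvector of }\cox.
\end{equation}
If $J=\varnothing$, this space is zero. If $|J|=1$, it is spanned by a coroot,
whose orbit has length $h\ge3$. In the remaining cases $\fg$ has type $A$, $B$,
or~$C$, and the space lies in a coordinate hyperplane. But $\cox$ permutes the
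coordinates cyclically up to signs, so its eigenvectors have no zero
coordinates.
\end{proof}

\begin{example}\label{ExBous}
Write the Boussinesq equation as $u_t=v_x$,
$v_t=-\tfrac13u_{xxx}-\tfrac43uu_x$. Its Lax pair is
$\psi_{xxx}+u\psi_x+\tfrac12(v+u_x)\psi=\veps^{-3}\psi$,
$\psi_t=\psi_{xx}+\tfrac23u\psi$. For $G/P_J=\mathbb{P}^2$ the modified variables
are $u$ and $\psi_x/\psi=\veps^{-1}+\zeta$. The construction gives
\begin{gather*}
\zeta=-\tfrac13\veps\tu+\tfrac16\veps^2(\tu_x-\tv),\qquad u=\tu,\\
v=\tv+\veps(D_x+\zeta)(\tv-\tu_x)-2(\zeta_{xx}+3\zeta\zeta_x+\zeta^3).
\end{gather*}
With this expression for~$v$, the extended system is
\[
\tu_t=v_x,\qquad
\tv_t=D_x\bigl(v_x+\tv_x-\tu_{xx}-2\veps^{-1}(v-\tv)-6\veps^{-2}\zeta^2\bigr),
\]
and it is polynomial in~$\veps$. Such a use of a Riccati variable is classical,
cf.~\cite{Kup,Fordy}.
\end{example}

\begin{rem}
Taking $\mu_{J',0}$ as the first arrow in the diagram
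$\cE'\to\cE\leftarrow\cE_\veps$ of~\cite{Kis}, we obtain deformations in the
extended sense of that paper for all the modified hierarchies.
\end{rem}

\section{Polynomial substitutions and the Lax connection}
Fix an integer $j>1$ prime to~$h$, for example $j=h+1$, and write $t=t_j$,
$K=K_j$, $M=M_j$. A \emph{substitution} is a map $q=\phi[y]$,
$y=(y_1,\dots,y_r)$, that takes some polynomial system $y_t=\tilde K[y]$ to
$q_t=K[q]$. A constant $y$ is \emph{ordinary} if $\det\ell_\phi(y,0)\ne0$. The
substitution is \emph{nondegenerate} if ordinary constants exist. For a Gardner
deformation the origin is ordinary.

\begin{theorem}\label{ThSubst}
The nondegenerate substitutions are exactly the maps
$\phi=\mu_{J,\la}\circ\sigma$ with \'etale~$\sigma$. The set $J$ is determined
by~$\phi$, and so are $\la$ and $\sigma$ if $J\ne I$. In particular, the whole
hierarchy lifts along~$\phi$.
\end{theorem}

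All these maps are nondegenerate substitutions, since $\ell_\sigma^{-1}$ lifts
the flows from~$\cB_J$. The converse occupies this section and the next one.

Let $\phi$ be nondegenerate. Put $\cB=\C\{y\}\supset\cA$, and let $\cF$ be its
field of fractions. Since $K$ vanishes on constants, so does~$\tilde K$. Therefore
$D_x$ and $D_t$ act on the fibre $\cN(y)$, at a constant~$y$, of any $\cB$-module
$\cN$ on which they act by the Leibniz rule.

Any two jets of finite order are joined by a polynomial curve~$y(x)$. Hence a
finitely generated $D_x$-stable ideal of $\cB$ is either $0$ or~$\cB$: its
generators satisfy a linear system along each curve, so a common zero makes
them vanish identically. We apply this to Fitting ideals. It follows that a
finitely presented module with an action of $D_x$ is projective; we call it a
\emph{bundle}. A map of bundles that is defined over~$\cF$ and commutes with $D_x$
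has no poles, since $D_x$ raises the order of a pole. By the same remark on
ideals, it has constant rank.

Introduce the module of cosymmetries
\[
\cD=\textstyle\bigoplus_{i=1}^r\cB[D_x]\gamma_i,\qquad D_t\gamma=-\ell_K^*\gamma,
\qquad \deg D_x^n\gamma_i=n-m_i.
\]
Let $D_x$ and $D_t$ act on $\fg[\la]\otimes\cB$ as $D_x+\ad L$ and $D_t+\ad M$. Let
$\iota\colon\cD\to\fg[\la]\otimes\cB$ be the $\cB[D_x]$-linear map
$\gamma_i\mapsto e_i$.

\begin{lemma}\label{LemLax}
\begin{enumerate}
\item[\textup{(i)}] The map $\iota$ commutes with~$D_t$.
\item[\textup{(ii)}] At any constant $y$ it induces an isomorphism
$\cD(y)\simeq\fg[\la]/\ker\ad L$.
\item[\textup{(iii)}] Let $\fG=\fg[\la]/Q\fg[\la]$, where $0\ne Q\in\C[\la]$. The
image of $\iota$ spans $\fG\otimes\cF$.
\item[\textup{(iv)}] Up to terms whose degree is lower by at least two,
$D_t\gamma_k=\sum_iC_{ki}D_x^{j+m_i-m_k}\gamma_i$, where the constant matrix $C$ is
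invertible and diagonalizable.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) (Cf.~\cite{Marvan}.) Linearization of the zero-curvature equation gives
\[
\textstyle\sum_i(\ell_K\delta q)_i\,e_i=(D_x+\ad L)\,\delta M+\sum_k\delta q_k\,[e_k,M].
\]
Integration by parts yields $\iota(\ell_K^*\gamma)_k=-[M,e_k]$, as required.

(ii) In positive degrees $\fg[\la]$ coincides with the loop algebra. Its part of
nonpositive degree is $\fb=V\oplus[\Lambda,\fn]$. By (A) and induction on the
degree, the elements $(\ad\Lambda)^ne_i$ and $\Lambda_k$, $k>0$, span $\fg[\la]$. A
count of dimensions shows that they form a basis. They are the leading terms of
$(\ad L)^ne_i$ and~$M_k$, which therefore also form a basis. It remains to note
that $[L,M_k]=0$ on constants.

(iii) The span is defined over the fraction field of~$\cA$. The entries of its
reduced echelon basis satisfy a Riccati system with coefficients of order zero
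in~$q$. Comparison of differential orders shows that these entries are constant.
Thus the span comes from a subspace of $\fG$ that is stable under $\ad\Lambda$ and
$\ad V$. The Lie algebra generated by $\Lambda$ and $V$ contains
$[e,\Lambda]=2\rho$, hence $f$ and $\la e_\theta$, hence all of $\fg[\la]$. So our
subspace is an ideal containing~$e$, and it equals~$\fG$.

(iv) The form of $D_t\gamma$ follows from homogeneity, because all $d_i\ge2$. Apply
(ii) at $q=0$. It shows that $C$ is the matrix of
$(\ad\Lambda(1))^{-j}\ad\Lambda_j(1)$ on the invariant subspace
$\fh\subset\ft^\perp$. This operator is semisimple. It is invertible if
$\Lambda_j(1)$ is regular. Since $j$ is prime to~$h$, the eigenline
$\C\Lambda_j(1)$ of $\cox$ is Galois conjugate to $\C\Lambda(1)$ for the rational
structure given by the roots. So no root vanishes on it.
\end{proof}

By (iv) and the Bauer--Fike inequality, at any constant the eigenvalues of the
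symbol of $\ell_K$ behave as
\begin{equation}\label{Disp}
\omega_s(\xi)=c_s\xi^j+O(\xi^{j-2}),\qquad c_s\ne0,\qquad \xi\to\infty.
\end{equation}
The next lemma says that finite-dimensional families of cosymmetries have no
singularities.

\begin{lemma}\label{LemSmooth}
Let $R$ be the localization of $\cB$ at the prime ideal generated by an
irreducible polynomial~$a$. Let $\cN$ be a quotient of $R\otimes\cD$ by a submodule
stable under $D_x$ and~$D_t$. If $\cN$ has finite rank, it is finitely generated
and free over~$R$.
\end{lemma}

\begin{proof}
The ring $R$ is a discrete valuation ring in which $D_xa$ is a unit. Its
completion is therefore $k[[z]]$, where $k=\ker D_x$ is a field and $D_xz=1$.
Filter $\cN$ by degree. For large $n$ the modules $\cN_n/\cN_{n-1}$ have finite
length, and $D_x$ maps each of them linearly onto the next one. So their lengths
stabilize at a value~$l$, and these maps become bijective. By
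Lemma~\ref{LemLax}(iv), the maps induced by $D_t$ are also surjective, hence
bijective.

For large $n$ put $S_n=\cN_n/\cN_{n-2}$. Both $D_x\colon S_n\to S_{n+1}$ and
$D_t\colon S_n\to S_{n+j}$ are bijective. The first map is $k$-linear. The second
is $k[[z]]$-linear, because $j\ge2$. Let $i\colon S_n\to S_{n+1}$ be the natural
map, and put $\nu=D_x^{-1}i$. Then $\nu^2=0$, the module $S_n$ is free of rank $l$
over $k[\nu]/(\nu^2)$, and $\nu$ commutes with $D_x$ and~$D_t$. The Leibniz rule
gives $D_x^{-1}zD_x=z-\nu$. In particular $\nu z=(z-\nu)\nu=z\nu$.

Let $\tau_n$ be the trace of $z$ on $S_n$ over $k[\nu]/(\nu^2)$. Conjugation by
$D_x$ gives $\tau_{n+1}=\tau_n-l\nu$, and conjugation by $D_t$ gives
$\tau_{n+j}=\tau_n$. Hence $l=0$, and $\cN$ is finitely generated. The annihilator
of its torsion is a nonzero $D_x$-stable ideal of~$R$, so there is no torsion.
\end{proof}

Write $\ell=\ell_\phi$. Linearization of $D_t\phi=K$ gives
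$D_t(\ell^*\gamma)=-\ell_{\tilde K}^*\ell^*\gamma$. So $D_x$ and $D_t$ act on
\[
\cM=\cD\big/\textstyle\sum_i\cB[D_x](\ell^*\gamma)_i .
\]
Fix an ordinary constant~$y_0$. Give $D_x^n(y-y_0)$ the \emph{local weight} $n+1$,
and give $D_x$ the local weight~$1$. The lowest part of $\ell^*$ is then an
invertible constant matrix. Hence the rows of $\ell^*$ are independent over
$\cF[D_x]$, and $\cM$ has finite rank. We denote this rank by $\ord\phi$.

\begin{lemma}\label{LemRigid}
For some $Q\ne0$ there is a $D_x$-stable subbundle $\fk\subset\fG\otimes\cB$ of
codimension $\ord\phi$ such that $\ad L$ is invertible on $\fG/\fk_y$ at every
ordinary constant~$y$.
\end{lemma}

\begin{proof}
\emph{Step 1: a bundle.} For large $n$, some nonzero polynomial annihilates
$\cM_{n+1}/\cM_n$, and hence annihilates all subsequent quotients. Apply
Lemma~\ref{LemSmooth} to its irreducible factors. We find an $n$ such that $\cM$
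and $\cM_n$ have the same localization at every irreducible polynomial. Their
dual modules then coincide. The dual of $\cM_n$ is defined over a polynomial ring
in finitely many variables, so it is finitely presented. Thus the double dual
$\cV$ of $\cM$ is a bundle of rank $\ord\phi$. The natural map
$\pi\colon\cD\to\cV$ commutes with $D_x$ and $D_t$ and is onto over~$\cF$.

\emph{Step 2: completion.} Complete $\cB$ by local weight. For any bundle $\cN$,
take the Fitting decomposition of $D_x$ on the finite-dimensional truncations
of~$\hat\cN$. In the limit we get $\hat\cN=\hat\cN_0\oplus\hat\cN_*$, where $D_x$ is
nilpotent on the fibre of the first summand and invertible on the fibre of the
second. The summands are submodules, because $D_x$ is nilpotent on the
truncations of~$\hat\cB$. They are stable under $D_t$ whenever it acts.

The operator $\ell^*$ is injective on $(\hat\cV_0)^r$. Indeed, on the associated
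graded space it acts as $\ell^*(y_0,D_x)$ with nilpotent~$D_x$. So the component of
$\pi(\gamma)$ in $(\hat\cV_0)^r$ vanishes, and therefore $\hat\cV_0=0$. We have shown
that $D_x$ is invertible on the fibre of $\cV$ at any ordinary constant.

\emph{Step 3: choice of~$Q$.} Put $\Delta=\det\ell^*(y_0,D_x)$. By
Lemma~\ref{LemLax}(ii), $\la$ acts on the finite-dimensional space
$\cD(y_0)/\Delta\cD(y_0)$. Choose $Q$ so that it annihilates this space. The same
lemma identifies the fibre of $(\fG\otimes\hat\cB)_*$ with the largest quotient of
$\cD(y_0)/Q\cD(y_0)$ on which $D_x$ is invertible. By Step~2, the map $\pi(y_0)$
factors through this quotient.

By Nakayama's lemma, the map $\hat\cB\otimes\cD\to(\fG\otimes\hat\cB)_*$ is onto. Its
target is free, so its kernel $\cI$ is a direct summand. Let $\fa_d\subset\hat\cB$
be the ideal of series whose terms have polynomial degree at least $d$ in $y-y_0$
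and its derivatives. We know that $\pi(\cI)\subset\fa_1\hat\cV$.

\emph{Step 4: absence of resonances.} Put
$\chi(\xi,\omega)=\det(\omega+\ell_K(y_0,-\xi))$. By the Cayley--Hamilton theorem,
$\chi(D_x,D_t)$ annihilates $\cD(y_0)$. Hence it maps $\cI$ to $\fa_1\cI$. Suppose
that $\pi(\cI)\subset\fa_d\hat\cV$ with $d\ge1$. Then $\chi(D_x,D_t)$ annihilates the
image of $\cI$ in $\cV(y_0)\otimes\fa_d/\fa_{d+1}$.

We claim that $\chi(D_x,D_t)$ is injective on the latter space. Represent series of
degree~$d$ by their symbols, which are symmetric power series in
$\xi_1,\dots,\xi_d$ with values in $(\C^r)^{\otimes d}$. Then $\chi(D_x,D_t)$ acts by a
polynomial matrix. The symbols of $\ell_K$ and $\ell_{\tilde K}$ at $y_0$ are
conjugate by that of~$\ell$. So the determinant of this matrix is a product of
expressions
\[
\omega_0+\sum_{i=1}^d\omega_{s_i}(\xi_i)+\omega_s\Bigl(-\xi_0-\sum_{i=1}^d\xi_i\Bigr),
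\]
where $(\xi_0,\omega_0)$ is a joint eigenvalue of $(D_x,D_t)$ on $\cV(y_0)$. By
Step~2, $\xi_0\ne0$. Now use~\eqref{Disp}. If $d\ge2$, the leading form of the
expression contains the monomial $\xi_1^{j-1}\xi_2$. If $d=1$, the coefficient of
$\xi_1^{j-1}$ is $\pm jc_s\xi_0\ne0$. Thus no factor vanishes far out on a generic
ray, and the claim follows.

Consequently $\pi(\cI)\subset\fa_{d+1}\hat\cV$, and by induction $\pi(\cI)=0$. In
particular, $\pi$ annihilates the kernel of $\cD\to\fG\otimes\cB$. By
Lemma~\ref{LemLax}(iii), it induces a surjection
$\fG\otimes\cF\to\cV\otimes\cF$ that commutes with~$D_x$. This map has no poles and
has constant rank. Its kernel is the required subbundle~$\fk$.
\end{proof}

\section{Reduction to a single parabolic subalgebra}
We now use the fact that the constants $y$ form an affine space. On it, a
polynomial without zeros is constant, and a closed polynomial form is exact.

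For constant $q$, let $s(\la)\in\fh$ be conjugate to the semisimple part
of~$L(\la)$. This is an algebraic function of $q$ with monodromy group~$W$. For
$\la\ne\la'$,
\begin{equation}\label{Mono}
\text{the pair }(s(\la),s(\la'))\text{ has monodromy group }W\times W.
\end{equation}
Indeed, all components of the branch locus of $s(\la)$ pass through the point
$q=-\la e_\theta$, at which $s(\la')$ is regular. So the two branch loci have no
common components, and the local monodromies generate each factor separately.

\begin{lemma}\label{LemPar}
For each root $\la_a$ of $Q$ there is a family of parabolic subalgebras $\fp^a_y$,
regular in the jet of $y$ and horizontal at $\la=\la_a$, such that
$\ord\phi\le\sum_a\dim\fg/\fp^a_y$.
\end{lemma}

\begin{proof}
Replacing $Q$ by $Q^2$, we assume that all its roots are multiple. Parallel
transport along polynomial curves shows that all the fibres $\fk_y$ are conjugate
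under $G(\C[\la]/Q)$. Their normalizers $\fs_y\subset\fG$ form a horizontal
subbundle. At each constant $y$ we have $L\in\fs_y$.

At a generic constant, $L$ is conjugate to $s(\la)\bmod Q$. By~\eqref{Mono}, the
numbers $\alpha(s(\la_a))$ are distinct for distinct pairs $(\alpha,a)$. They are
nonzero. Their derivatives in $\la$ are also nonzero, since otherwise monodromy
would make $s$ independent of~$\la$. Consequently, an $\ad L$-invariant subspace
that contains $\fh[\la]/Q$ is invariant under $\fh[\la]/Q$. By
Lemma~\ref{LemRigid}, $\fk_y$ is such a subspace. Therefore $\fk_y$ and $\fs_y$ split
over the roots of~$Q$.

Fix a root $\la_a$ and put $\tau=\la-\la_a$; polynomials in $\tau$ are truncated
accordingly. Up to conjugation, the corresponding summands are
$\fk^a\supset\fh[\tau]$ and
\[
\fs=\fh[\tau]\oplus\textstyle\bigoplus_\alpha\tau^{n(\alpha)}\fg_\alpha[\tau].
\]
Let $\fp=\fh\oplus\bigoplus_{n(\alpha)=0}\fg_\alpha$. Let $\fp_y=\fp^a_y$ be the image
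of $\fs_y$ under evaluation at~$\la_a$. This is a horizontal family of conjugates
of~$\fp$.

\emph{The subalgebra $\fp$ is parabolic.} Let $\Phi'$ be the set of roots $\alpha$
such that neither $\alpha$ nor $-\alpha$ occurs in~$\fp$. The determinant of
$\ad L(\la_a)$ on $\fp_y^\perp/(\fp_y^\perp\cap\fp_y)$ is a polynomial in the
constant~$y$. It equals $\prod_{\alpha\in\Phi'}\alpha(s(\la_a))$ for a suitable branch
of~$s$. We show that it has no zeros.

Conjugate $\fp_y$ to~$\fp$. Then conjugate $L(\la_a)$ within $\fp$ to the Jordan form
$X_s+X_n$, with $X_s\in\fh$ and with $X_n$ in a Borel subalgebra of $\fp$ that
contains~$\fh$. Extend the latter to a Borel subalgebra of~$\fg$. By (A), $X_n$ is a
regular nilpotent in the centralizer of~$X_s$, so it has nonzero components along
all simple roots of that centralizer. Hence all positive roots that vanish on
$X_s$ occur in~$\fp$, and no root from $\Phi'$ vanishes on~$X_s$. Our polynomial is
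therefore constant. The values of $s(\la_a)$ fill an open set, so
$\Phi'=\varnothing$. This means that $\fp$ is parabolic.

\emph{The subalgebra $\fs$ contains $\tau\fg[\tau]$.} Choose a Borel subalgebra
$\fb'$ with $\fh\subset\fb'\subset\fp$, and let $\theta'$ be its highest root. The
space $\fg_{-\theta'}$ generates $\fg$ as a $\fb'$-module, so it suffices to prove
$n(-\theta')\le1$. Suppose that $n(-\theta')\ge2$.

The product of the transforms of $\theta'$ under the Weyl group of $\fp$ extends to
an invariant polynomial on~$\fp$. Evaluated at $L(\la_a)\in\fp_y$, it gives a
nonconstant polynomial in~$y$. At a zero of this polynomial,
$L=L(\la_a)+\tau e_\theta$ is conjugate to an element $X_0+\tau X_1+\cdots$ of $\fs$
with $X_0\in\fb'$ and $\theta'(X_0)=0$. A nonzero vector $Z\in\fg_{\theta'}$ satisfies
$[X_0,Z]=0$, and our supposition gives $(X_1,Z)=0$. These two conditions survive the
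addition of an element of $[\fg,X_0]$ to~$X_1$. Conjugating back, we get a conjugate
$Z'$ of $Z$ with $[L(\la_a),Z']=0$ and $(e_\theta,Z')=0$. The line $\C Z'$ is a
horizontal point of the flag variety $G\cdot\fg_{-\theta}$. By
Lemma~\ref{LemMiura}(iii), it lies in $N\cdot\fg_{-\theta}$. Hence
$(e_\theta,Z')\ne0$, which is a contradiction.

Finally, $\fk^a\supset\fh[\tau]+[\fs,\fh]=\fs$, and the codimension of $\fs$ is
$\dim\fg/\fp$.
\end{proof}

To compare different roots of~$Q$, we use Dubrovin's Frobenius structure on
$\fh/W$ \cite[Theorem~1 and \S2]{Dub}. There are basic invariants $v^i$ of degrees
$d_i$ and a constant metric~$\eta$, with $\eta_{ik}=0$ unless $d_i+d_k=h+2$. We identify
vectors and covectors by~$\eta$. The third derivatives of a polynomial potential are
the structure constants of a commutative associative product~$\bullet$. Its unit
$\one$ is proportional to $\partial/\partial v^r$; we normalize it so that it generates
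the shift $q\mapsto q+\la e_\theta$. This shift preserves the product. With
$E=h^{-1}\sum_id_iv^i\partial_i$, the Euclidean metric on $\fh$ and its contravariant
Christoffel symbols are
\[
(dF,dF')=(dF\bullet dF')(E),\qquad \Gamma^{ki}_l=\frac{m_i}{h}\,c^{ki}_l .
\]
A linear function $p$ on $\fh$ is a flat coordinate for this metric. Hence its
polynomials $p^i=(dv^i,dp)$ satisfy
\begin{equation}\label{Flat}
dp^i=\frac{m_i}{h}\,dv^i\bullet dp,\qquad E\bullet dp=\sum_{i,k}\eta_{ik}\,p^i\,dv^k .
\end{equation}

\begin{lemma}\label{LemOne}
A nondegenerate substitution cannot factor through both $\mu_{J,\la}$ and
$\mu_{J',\la'}$ if $J,J'\ne I$ and $\la\ne\la'$.
\end{lemma}

\begin{proof}
Suppose that it does. We restrict to constants and translate $q$ so that $\la=0$.
Let $p$ be a nonzero $W_J$-invariant linear function of $s(0)$, and let $p'$ be a
nonzero $W_{J'}$-invariant linear function of $s(\la')$. Formulas~\eqref{Flat} hold
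for $p'$ with $E+\la'\one$ in place of~$E$. The functions $p^i$ and $p'^i$ are invariant
under $W_J$ and $W_{J'}$, respectively, so they are polynomials in~$y$.

Consider the phase form $\Omega=dp\bullet dp'$, cf.~\cite{GM}. The forms
$dv^i\bullet dp$, $dv^i\bullet dp'$, and $dv^i\bullet dv^k$ are closed, and $d\Omega$ is
a linear combination of their differentials. So $\Omega$ is closed. By associativity,
\[
\la'\Omega=\bigl((E+\la'\one)\bullet dp'\bigr)\bullet dp-(E\bullet dp)\bullet dp'
=\sum_{i,k}\frac{h\eta_{ik}}{m_k}\bigl(p'^i\,dp^k-p^i\,dp'^k\bigr).
\]
Thus $\Omega$ is a closed polynomial form in~$y$. Its primitive is therefore an
algebraic function on $\fh/W$. By~\eqref{Mono} and the irreducibility of~$\fh$, the form
$dp\bullet dp'$ has an algebraic primitive for \emph{every} linear function $p$
of~$s(0)$.

Now move to infinity along a generic curve $v^i=\kappa^{d_i}v^i_0$. By homogeneity,
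$\Omega(E)=(dp,dp')$ equals its value at $v_0$ with $\la'$ replaced by
$\kappa^{-h}\la'$. It therefore tends to the scalar product of two linear functions
on~$\fh$. We can choose $p$ so that this product is nonzero. The primitive then grows
like $\log\kappa$, which is impossible for an algebraic function.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThSubst}]
Each family $\fp^a_y$ stays in the big cell. Indeed, the complement of the cell is
a divisor. If its preimage were nonempty, it would contain an irreducible
hypersurface in a jet space. The differential equation of that hypersurface has a
local holomorphic solution. This contradicts Lemma~\ref{LemMiura}(iii) for the field
of meromorphic germs.

By Lemma~\ref{LemMiura}(i), each family gives a factorization of~$\phi$. By
Lemma~\ref{LemOne}, at most one family consists of proper subalgebras. So
$\phi=\mu\circ\sigma$, where $\mu=\mu_{J,\la}$ and $\ord\phi\le\dim C_J$.

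The cokernels of an operator and of its adjoint have equal rank. The cokernel of
$\ell_\mu$ is the module of relative differentials of $\cB_J$ over~$\cA$, so
$\ord\mu=\dim C_J$. Since $\ell^*=\ell_\sigma^*\ell_\mu^*$, the cokernel of
$\ell_\sigma^*$ is a submodule of $\cM$ of rank $\ord\phi-\ord\mu$. This rank must be
zero. By Lemma~\ref{LemSmooth}, the submodule vanishes after localization at any
irreducible polynomial. Hence $\ell_\sigma^*$ has an inverse whose coefficients have no
poles, and $\sigma$ is \'etale.

It remains to prove uniqueness. The case $J=I$ is characterized by $\ord\phi=0$.
Otherwise $\la$ is unique by Lemma~\ref{LemOne}. Let $\fp_y$ be the family defined by
any factorization with \'etale~$\sigma$. At a constant~$y$, the solutions of
$\ell(\delta y)=0$ correspond to the horizontal infinitesimal variations of $\fp_y$ with
fixed~$q$. Hence
\begin{equation}\label{Roots}
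\det\ell(y,\xi)=0\iff -\xi\text{ is an eigenvalue of }\ad L(\la)\text{ on }\fg/\fp_y.
\end{equation}
For generic $y$ these eigenvalues determine~$\fp_y$. Parallel transport then determines
the whole family, and with it $J$ and~$\sigma$.
\end{proof}

\section{The complete list of Gardner's deformations}
So far the divergence form has not been used in the classification. It selects the
admissible types.

\begin{lemma}\label{LemAdm}
Let $\phi=\mu_{J,\la}\circ\sigma$ with \'etale~$\sigma$. If $y_1,\dots,y_r$ are conserved
densities for all the flows, then $J$ is admissible.
\end{lemma}

\begin{proof}
We first show that $\sigma$ is invertible on constants. Since $\tilde K$ is a total
derivative, $\ell_{\tilde K}^*$ is divisible by $D_x$ on the right. So $D_t$ acts on the
quotient of $\cF\otimes\cD$ by the relations $D_x\ell^*\gamma=0$. This quotient is
finite-dimensional over the fraction field of~$\cB_J$, because $\cF$ is a finite
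extension of that field. In the quotient, the elements $b_i=(\ell^*\gamma)_i$ are
independent and $D_xb_i=0$. Therefore $\ell_\mu^*\gamma=\Psi b$, where the matrix $\Psi$
is the coefficient of order zero in $(\ell_\sigma^*)^{-1}$.

Apply Lemma~\ref{LemSmooth}, with $\cB_J$ in place of~$\cB$, to the module generated
by~$\gamma$. It shows that along any divisor in the jets of~$w$ the poles of $D_x^n\Psi$
are bounded uniformly in~$n$. In a Puiseux expansion along the divisor we have
$D_x=d/dz$. So every branch of $\Psi$ contains only nonnegative integer powers of~$z$. An
algebraic function on an affine space with no poles or ramification in codimension one is
a polynomial. Hence the entries of $\Psi$ lie in~$\cB_J$. On constants
$\Psi_{ki}=\partial y_i/\partial w_k$, so there the $y_i$ are polynomials in~$w$. Thus they
restrict to generators of $\C[\fh]^{W_J}$.

By~\cite{DLZ}, the dispersionless limit of the bi-Hamiltonian structure of the hierarchy
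is given by $\eta$ and the Euclidean metric on $\fh/W$. The flows $t_{m_i}$ are generated
in the second structure by the Casimirs of the first. So their limits span the flows
$v_t=\partial_i\bullet v_x$, which are invariant under the shift by~$\la$. Hence each
homogeneous component $F\in\C[\fh]$ of any $y_i$ has the property that all forms
$dv^k\bullet dF$ are closed. We claim that $F$ is $W$-invariant if its degree $d$ satisfies
$2\le d\le h$.

Closedness means that the Hessian of $F$ in the coordinates $v$ satisfies
$F''(X\bullet Y,Z)=F''(X\bullet Z,Y)$. Put $X=E$, $Z=\one$, and use homogeneity. Along a
line $v+\tau\one$, the covector $\psi=dF$ then satisfies
\[
(E(v)+\tau\one)\bullet\frac{d\psi}{d\tau}=\Theta\psi,\qquad
\Theta=\diag\Bigl(\frac{d-d_k}{h}\Bigr).
\]
The determinant of $E\bullet$ is the discriminant of~$W$, up to a constant factor. For
generic~$v$, this $\eta$-selfadjoint operator has simple spectrum~\cite{Dub}. So the system
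is Fuchsian, and its residues are $\Pi\Theta$ with selfadjoint projectors $\Pi$ of rank
one. We have
\[
\tr\Pi\Theta=\tfrac12\tr\Pi(\Theta+\Theta^*)=\frac{d-1}{h}-\frac12\in
\Bigl(-\frac12,\frac12\Bigr).
\]
Thus $-1$ is not an eigenvalue of any local monodromy. For a reflection $s_\alpha\in W$,
the solution $d(F-s_\alpha F)$ changes sign under the corresponding local monodromy. It
must therefore vanish, which proves the claim.

All degrees of $W_J$ are at most~$h$. So $\C[\fh]^{W_J}$ is generated by the components of
the $y_i$ of degrees $1,\dots,h$. These are linear or $W$-invariant.
\end{proof}

\begin{theorem}\label{ThList}
The assignment $\fp\mapsto\gm^\fp$ induces a bijection from the $\cox$-orbits of proper
parabolic subalgebras $\fp\supset\ft$ of admissible type onto the equivalence classes of
nontrivial polynomial Gardner deformations. The number of these classes is
\[
\frac1h\sum_{J\ne I\ \mathrm{admissible}}\frac{|W|}{|W_J|}.
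\]
Every nontrivial deformation generates all the Hamiltonians~$H_k$ after passing to the
equivalent form~$\gm^\fp$.
\end{theorem}

\begin{proof}
Let $\gm$ be a deformation. By Theorem~\ref{ThSubst} and Lemma~\ref{LemAdm}, we have
$\gm=\mu_{J,\la}\circ\sigma$ with admissible~$J$. If $J=I$, then $\gm$ is \'etale and hence
trivial. Let $J\ne I$, and let $\fp$ be the value of the horizontal family at $\tu=0$. It
contains $\Lambda(\la)$. Since the origin is ordinary, \eqref{Roots} shows that
$\Lambda(\la)$ is not nilpotent, so $\la\ne0$.

Rescaling $\veps$ by $\kappa$ replaces $\la$ by $\kappa^{-h}\la$ and conjugates $\fp$ by
$\kappa^{-\rho}$. So we may assume $\la=1$. Then $\fp\supset\ft$, and the remaining
rescalings act by powers of~$\cox$. In the coordinates of Theorem~\ref{ThExist} we have
$\gm=\gm^\fp\circ\sigma$ with $\sigma[0]=0$. As a formal series,
$\sigma=(\gm^\fp)^{-1}\circ\gm$ is the identity plus terms of higher weight. Hence
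$\gm\sim\gm^\fp$. By the uniqueness in Theorem~\ref{ThSubst}, the type $J$ and the orbit of
$\fp$ are invariants of equivalence.

There are $|W|/|W_J|$ subalgebras of type $J$ that contain~$\ft$. If $\cox^k$ fixes~$\fp$,
then $(\cox^k-1)\ft$ is a $\cox$-invariant subspace of $\ft\cap[\fp,\fp]$. It is zero
by~\eqref{NoEig}. So every orbit has length~$h$.
\end{proof}

\begin{example}
For the Gelfand--Dickey hierarchy of order~$n$, the number of classes is
\[
(n-1)!\,\Bigl(1+\sum_{k=2}^{n-1}\frac{n-k+1}{k!}\Bigr)=1,\ 4,\ 17,\ 86,\ \dots
\qquad(n=2,3,4,5,\dots).
\]
In types $D$, $E$, $F$, and~$G$ it is $(r+2)|W|/(2h)$. This gives $4$ for $G_2$ and $96$
for~$D_4$.
\end{example}

\begin{example}
If $r\le2$, every $J$ is admissible and Lemma~\ref{LemAdm} is not needed. The same list
then holds for the single equation $q_t=K_j$. In particular, the Boussinesq equation has
exactly four nontrivial polynomial deformations. The two found in~\cite{KaKi,Kis} have,
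in the normalization of those papers, the linear parts
\[
u_x\mp v=(1\mp2\veps D_x)(\tu_x\mp\tv),\qquad
u_x\pm v=(1\mp2\veps D_x+4\veps^2D_x^2)(\tu_x\pm\tv).
\]
Here $\det\ell(0,\xi)$ has three roots, so by~\eqref{Roots} both come from Borel
subalgebras. They are inequivalent, since the order of the scalar factor in $u_x-v$ is an
invariant. The other two classes are represented by Example~\ref{ExBous} and by its image
under $(t,v)\mapsto(-t,-v)$.
\end{example}

\paragraph*{Final remarks.}
Theorem~\ref{ThSubst} and Lemma~\ref{LemAdm} do not assume that the substitution is
homogeneous. If the condition on weights in~\eqref{Contr} is dropped, they still show that
$\gm_\veps=\mu_{J,\la}\circ\sigma$, with admissible $J$ and \'etale~$\sigma$, for each
small~$\veps$.

Polynomiality cannot be dropped, as the well-known twice-modified KdV equation shows. Let
$p_1$ and $p_2$ solve $p_x+p^2+u=k^2$ with $k_1=1/\veps$ and $k_2=\kappa/\veps$, where
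$\kappa\ne0,1$. The density $\zeta=p_1-p_2$ is conserved, and
$2p_1=\zeta+(k_1^2-k_2^2-\zeta_x)/\zeta$. Put
$\zeta=(1-\kappa)\bigl(\veps^{-1}+\veps\tu/(2\kappa)\bigr)$. We obtain a rational
deformation with linear part
$u=(1+\tfrac{\veps}{2}D_x)(1+\tfrac{\veps}{2\kappa}D_x)\tu$. The pair $\{\kappa,\kappa^{-1}\}$
is an invariant, so rational deformations have continuous moduli.

We have proved the conjecture of~\cite{Kis} as a statement about the number of polynomial
deformations, and hence of recurrence relations. We have not computed the cohomology groups
proposed there. Nor do we claim that the \'etale maps in the equivalence are globally
invertible. The hierarchies of~\cite{DS} attached to twisted affine algebras, or to other
vertices of the affine diagram, are not covered.

\end{document}
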